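# The Resonance Proliferation Transition of the Sparse Jacobi Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistical Jacobi approximation (SJA) describes delocalization as a proliferation of resonances at decreasing frequency $w$. Its flow equation for the sparse regime was reported to have no transition, and two phenomenological replacements gave conflicting critical scaling: a power law, and the Berezinskii–Kosterlitz–Thouless (BKT) form. We analyze the sparse equation without modifying it, and prove that it does have a transition. The localized phase is a line of fixed points. At criticality the number of resonances per state is finite, and the number still to form below $w$ is of order $1/\log(1/w)$. In the thermal phase a positive off-diagonal norm survives as $w\to0$, and the number of resonances grows as a universal multiple of $\log(1/w)$. At distance $\delta$ from any critical initial condition, the proliferation scale obeys $\log(1/w_c)\ge\text{const}\times\delta^{-0.51}$, which excludes both proposed scaling forms. The scaling limit of the equation has a unique rapidly decaying self-similar solution, near which $\log(1/w_c)\sim\delta^{-\psi}$ with $0.68<\psi<0.72$.

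## I. Introduction

Resonances between distant states are a leading explanation for the slow drift of disordered quantum systems towards delocalization [1–3]. The Jacobi diagonalization algorithm counts them scale by scale. It removes the largest off-diagonal element $w$ of the Hamiltonian by a two-level rotation, and a large rotation angle marks a resonance of frequency $w$. The SJA follows the distribution of the matrix elements under these rotations [3,4].

Vanoni, Long and Chandran [1] used the SJA to study the running exponent $\theta(w)$ of the density of resonances. They derived a closed flow equation for the sparse regime and concluded that it never delocalizes. They then obtained a transition in two other ways. A heuristic equation for $\theta$ is of BKT type, for which $\log(1/w_c)\sim\delta^{-1/2}$ [5]. A functional equation with a term added by hand gives a power law for $w_c$. They left the nature of the transition open.

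We show that the original equation needs no added term. The closed form proposed for it in Ref. [1] counts only matrix elements that have never been rotated (Sec. II). With all elements kept, the equation has localized, critical and thermal solutions, and we find the asymptotic number of resonances in each case (Sec. III).

Section IV addresses the critical scaling. We prove that the transition is of infinite order, with a flatter singularity than that of BKT. We then construct the critical self-similar solution and bound its leading eigenvalue. Section V gives a localization criterion with no fit parameters.

Our moment identity is the Laplace-transformed equation of Ref. [1], Appendix A. The use of fractional moments as a test of localization follows Refs. [6,7]. The thermal phase resembles shattering in fragmentation models [8], and its growth rate is selected as for a branching random walk [9]. The scaling limit is a relative of the paste-all coarsening model [10] and of the Derrida–Retaux model [11]. The eigenvalue bounds use the moment method of Handy and Bessis [12].

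All statements proved below concern the SJA equation. We do not prove that it describes the exact algorithm. We also do not prove that every critical flow converges to the self-similar solution. That hypothesis is needed only to extend the value $\psi\approx0.70$ to general initial conditions.

## II. Resonances and the sparse flow equation

We recall the flow equation (Sec. II A), write its kernel explicitly (Sec. II B), and derive the moment identity, Eq. (7), on which the analysis rests (Sec. II C).

### A. Flow equation

A Jacobi step rotates two states with coupling $w$ and energy mismatch $\omega\ge0$ by an angle $\eta/2$, where $\tan\eta=2w/\omega$. Write $s=\sin(\eta/2)$ and $c=\cos(\eta/2)$. In the sparse regime, any other element $h$ attached to either state is replaced by the two elements $ch$ and $sh$.

The SJA draws $\omega$ independently from a density $p(\omega)$. We take $p$ to be nonincreasing, Lipschitz and compactly supported, and choose units with $2p(0)=1$. For box disorder of width $W$, the unit of energy is then $W/4$.

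Let $\Gamma=-\log w$ and $x=-\log|h|$. Let $n(x,\Gamma)\,dx$ be the number of elements per row, with $n=0$ for $x<\Gamma$. The decimation rate is $g=n(\Gamma,\Gamma)$, and for $x>\Gamma$

$$
\partial_\Gamma n(x)=2g\,\mathbb E\big[n(x+\log c)+n(x+\log s)-n(x)\big].\tag{1}
$$

This is Eq. (49) of Ref. [1] in a fixed coordinate. Define

$$
u=e^{-x}n,\qquad r=u(\Gamma,\Gamma)=wg,\qquad R(\Gamma)=\int_{\Gamma_0}^{\Gamma}r\,d\Gamma'.\tag{2}
$$

In the conventions of Ref. [1], $\theta(w)=-d\log r/d\Gamma$, and the number of resonances per state is $n_{\rm res}/N\simeq R/4$.

The initial condition at $\Gamma_0$ is a nonnegative $C^1$ function with

$$
\|u\|=\int_{\Gamma_0}^\infty e^{\vartheta x}\big(|u|+|\partial_xu|\big)\,dx<\infty\tag{3}
$$

for some fixed $\vartheta>0$. This includes the power laws $|h|^{-2+\theta_0}$ with $\theta_0>0$, for which $u\propto e^{-\theta_0x}$. Below, $C$ denotes a positive constant independent of $\Gamma$, and $X\asymp Y$ means $Y/C\le X\le CY$.

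### B. Rotation kernel

Put $\phi=\eta/2$, so that $|d\omega|=w\,d\phi/(s^2c^2)$. Change variables to $\ell=-\log s$ in the sine term and to $\ell=-\log c$ in the cosine term. Equation (1) becomes $\partial_\Gamma u=r\,\mathcal Ku$, where, with $\ell_0=\log\sqrt2$,

$$
\mathcal Ku(x)=\int_{\ell_0}^\infty k(\ell)u(x-\ell)\,d\ell+\int_0^{\ell_0}k(\ell)\big[u(x-\ell)-e^{\ell}u(x)\big]d\ell,\tag{4}
$$

$$
k(\ell)=\frac{2p(\omega_\ell)}{(1-e^{-2\ell})^{3/2}},\qquad \omega_\ell=\frac{w\,|e^{2\ell}-2|}{\sqrt{e^{2\ell}-1}}.\tag{5}
$$

For $\ell<\ell_0$, we have $k\le C\ell^{-3/2}$. For $\ell>\ell_0$, $k$ is bounded and decreasing, vanishes beyond $\Gamma+C$, and differs from $\mathbf 1_{\ell<\Gamma}$ by $O(1)$ in $L^1$. The adjoint therefore acts on a smooth test function $\varphi$ as

$$
\mathcal K^\dagger\varphi(x)=\int_0^\Gamma\varphi(x+\ell)\,d\ell+O\Big(\sup_{[x,\,x+\Gamma+C]}\big(|\varphi|+|\varphi'|\big)\Big).\tag{6}
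$$

Small rotations thus spread $u$ uniformly over a window of length $\Gamma$.

### C. Moments and the sum rule

The moments $V_\beta=\int|h|^\beta n\,dx$ satisfy

$$
\frac{dV_\beta}{d\Gamma}=r\big[f_\beta V_\beta-w^{\beta-1}\big]=rw^{\beta-1}\big[B_\beta V_\beta-1\big],\tag{7}
$$

where $f_\beta=(2/w)\,\mathbb E[s^\beta+c^\beta-1]$ and $B_\beta=w^{1-\beta}f_\beta$.

For $0<\beta<2$, $B_\beta$ increases with $\Gamma$. To see this, write

$$
\frac{s^\beta+c^\beta-1}{w^\beta}=\omega^{-\beta}\Big(2c-\frac1c\Big)^\beta\Big[1-\frac{1-c^\beta}{s^\beta}\Big].
$$

The last two factors are positive and increase to one as $\eta\to0$. For the bracket, this follows from the convexity of $1-(1-s^2)^{\beta/2}$ in $s^2$. Hence, by Eq. (7), **once $B_\beta V_\beta>1$, it remains so, and $V_\beta$ never decreases again.**

For $\beta<1$, the limit $\bar B_\beta=2\,\mathbb E\,\omega^{-\beta}$ of $B_\beta$ is finite. From this formula and Eq. (6), for bounded $z$,

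$$
\bar B_\beta=\frac1{1-\beta}+O(1),\qquad f_{1+z/\Gamma}=\Gamma\,\frac{1-e^{-z}}{z}+O(1).\tag{8}
$$

At $\beta=2$, Eq. (7) is the Frobenius sum rule $dV_2/d\Gamma=-w^2g$. It defines an order parameter, the off-diagonal norm that is never decimated:

$$
\Delta=\lim_{\Gamma\to\infty}V_2(\Gamma).\tag{9}
$$

The sum rule also shows that solutions are global. Equation (1) closes on each range $x\le X$, where Picard iteration gives a unique nonnegative local solution. Its supremum grows by at most $\exp(2\int g\,d\Gamma)$, and the sum rule keeps $\int g\,d\Gamma$ finite. Since $\mathcal K$ is bounded at finite $\Gamma$, Gronwall's inequality gives Lipschitz dependence on the initial condition over any finite stretch of the flow. In particular, the number of resonances cannot diverge at a nonzero $w$.

The solution proposed in Ref. [1], Eq. (50), is $g=n_0(\Gamma)/(1+2\int_{\Gamma_0}^\Gamma n_0)$, where $n_0$ is the initial distribution. Direct substitution shows that it solves $\partial_\Gamma n=-2gn$. This is Eq. (1) with both gain terms deleted. Those terms drive the transition.

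## III. Phases of the flow

Call a flow *thermal* if $B_1V_1>1$ at some $\Gamma$, and let $\Gamma_c=\log(1/w_c)$ be the infimum of such $\Gamma$. Call it *localized* if $\bar B_\beta V_\beta<1$ for some $0<\beta<1$ at some $\Gamma$. Call it *critical* otherwise. Define the asymptotic resonance exponent by $\theta_\infty=\sup\{\theta:\int w^{-\theta}dR<\infty\}$.

The main result of this section is

$$
\begin{aligned}
&\text{localized:}&&\Delta=0,\qquad\theta_\infty>0,\\
&\text{critical:}&&\Delta=0,\qquad R(\infty)-R(\Gamma)\asymp1/\Gamma,\\
&\text{thermal:}&&\Delta>0,\qquad R(\Gamma)/\Gamma\to r_*.
\end{aligned}\tag{10}
$$

The constant $r_*$ depends neither on the initial condition nor on the shape of $p$:

$$
r_*=\min_{\beta>2}\frac{\beta-1}{|\bar f_\beta|},\qquad \bar f_\beta=\int_0^{\pi/4}\frac{s^\beta+c^\beta-1}{s^2c^2}\,d\phi.\tag{11}
$$

For example, $\bar f_3=-1$ and $\bar f_4=-\pi/2$. The minimum is $r_*\approx1.90$.

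The thermal and localized conditions are strict inequalities at finite $\Gamma$, so both phases are open. The initial condition $\lambda u_0$ is localized for small $\lambda$ and thermal for large $\lambda$. The infimum of the thermal values of $\lambda$ is therefore critical.

### A. Localized phase

Suppose that $\bar B_\beta V_\beta<1$ at $\Gamma_1$. By Eq. (7), $V_\beta$ is nonincreasing from then on, and

$$
\int_{\Gamma_1}^\infty w^{\beta-1}dR\le\frac{V_\beta(\Gamma_1)}{1-\bar B_\beta V_\beta(\Gamma_1)}.
$$

Hence $\theta_\infty\ge1-\beta$. Moreover, $V_1$ and $V_2$ tend to zero, so the flow is not thermal and $\Delta=0$.

There is a converse. Suppose that $V_{\beta'}$ is initially finite for some $\beta'<\beta<1$. Then

$$
B_\beta V_\beta>1\ \text{ at some }\Gamma\quad\Longrightarrow\quad\theta_\infty\le1-\beta.\tag{12}
$$

Otherwise we could choose $\beta'$ with $\int w^{\beta'-1}dR<\infty$. Equation (7) would keep $V_{\beta'}$ bounded, so $V_\beta\le w^{\beta-\beta'}V_{\beta'}$ would tend to zero. But $V_\beta$ is eventually nondecreasing.

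For a localized power law with $0<\theta_0\le1$, the two bounds give $\theta_\infty<\theta_0$, with $\theta_\infty\to\theta_0$ as the amplitude vanishes. This is the line of fixed points anticipated in Ref. [1].

### B. Thermal phase

Let $F_\beta=\int f_\beta\,dR$. Integrating Eq. (7) gives

$$
M_\beta(\Gamma):=V_\beta e^{-F_\beta}=V_\beta(\Gamma_0)-\int_{\Gamma_0}^\Gamma w^{\beta-1}e^{-F_\beta}\,dR.\tag{13}
$$

The coefficient $f_\beta$ is the integral in Eq. (11) with an extra factor $2p(2w\cot2\phi)$, which increases to one. Thus $F_\beta=\bar f_\beta R+o(R)+O(1)$, locally uniformly in ${\rm Re}\,\beta>1$.

The function $\bar f_\beta$ is strictly convex, vanishes at $\beta=2$, and is $O(\sqrt\beta)$ at infinity. The minimum in Eq. (11) is therefore attained at a unique $\beta_*$. For real $\beta>1$, we have $\beta-1+r_*\bar f_\beta\ge0$, with equality only at $\beta_*$, and $r_*|\bar f'_{\beta_*}|=1$.

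*Upper bound on $R$.* For $\beta>2$, we have $\bar f_\beta\le f_\beta<0$. Since $M_\beta\ge0$,

$$
V_\beta(\Gamma_0)\ge w^{\beta-1}\,\frac{e^{|F_\beta|}-1}{|\bar f_\beta|}.
$$

Hence $|F_\beta|\le(\beta-1)\Gamma+O(1)$, and $\limsup R/\Gamma\le r_*$.

It follows that $w^{\beta-1}e^{-F_\beta}$ decays exponentially in $\Gamma$, uniformly for complex $\beta$ near any point of $(1,\beta_*)$. Thus $M_\beta(\infty)$ is analytic on this interval.

*Isolated zeros.* By continuity in $\beta$, a thermal flow has $B_\beta V_\beta>1$ at some $\Gamma_1$ for some $\beta\in(1,2)$. Using $w^{\beta-1}dR=dF_\beta/B_\beta$ and the monotonicity of $B_\beta$,

$$
M_\beta(\infty)\ge\Big[e^{-F_\beta}\big(V_\beta-1/B_\beta\big)\Big]_{\Gamma_1}>0.
$$

The zeros of $M_\beta(\infty)$ in $(1,\beta_*)$ are therefore isolated.

*Residual norm.* If $\Delta=0$, then $V_2=\int_\Gamma^\infty w\,dR=O(\Gamma w)$. For every $\beta\in(2,\beta_*)$ this gives $M_\beta\le w^{\beta-2}V_2e^{-F_\beta}\to0$. That contradicts the isolation of the zeros, so $\Delta>0$.

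*Lower bound on $R$.* Take $\beta<\beta'<\beta_*$ at which $M(\infty)>0$. The inequality $V_{\beta'}\le w^{\beta'-\beta}V_\beta$ implies

$$
(\beta'-\beta)\Gamma\le F_\beta-F_{\beta'}+O(1).
$$

Letting $\beta,\beta'\to\beta_*$ gives $\liminf R/\Gamma\ge1/|\bar f'_{\beta_*}|=r_*$. This proves the last line of Eq. (10).

A positive $\Delta$ means that a finite part of the off-diagonal norm ends up in infinitesimal elements. We interpret this as the onset of the dense regime, as seen at $N=\infty$.

### C. Critical flows

Any flow that is not thermal has $V_1\le1/f_1\le C/\Gamma$. Since $V_2\le wV_1$, it has $\Delta=0$.

Fix a large $\Gamma$ and put $\beta=1+1/\Gamma$. At flow times $\gamma\in[\Gamma,2\Gamma]$, Eq. (8) gives

$$
B_\beta V_\beta\le f_\beta V_1\le\frac{f_\beta}{f_1}\le1-e^{-1}+O(1/\Gamma)<\frac23.
$$

Equation (7) then yields $dV_\beta\le-\tfrac13e^{-2}\,dR$ on this interval, so

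$$
R(2\Gamma)-R(\Gamma)\le3e\,V_1(\Gamma)\le C/\Gamma.\tag{14}
$$

Summing over dyadic intervals gives $R(\infty)-R(\Gamma)\le C/\Gamma$.

In the other direction, $-dV_1\le dR$ gives $R(\infty)-R(\Gamma)\ge V_1$. Appendix A shows that $V_1\ge1/(C\Gamma)$ on a critical flow. This completes the proof of Eq. (10).

## IV. Critical scaling

We first bound the singularity at every critical point of Eq. (1), with the result Eq. (15). We then obtain the exponent associated with the self-similar solution, Eq. (22).

### A. Bounds at every critical point

Let $u$ be a critical flow. Let $\tilde u$ be any flow whose initial condition lies at a small distance $\delta$ from that of $u$ in the norm (3). Then $\tilde u$ satisfies

$$
\log\frac1{w_c}\ge\frac{\delta^{-0.51}}{C},\qquad \Delta\le\exp\Big(-\frac{\delta^{-0.51}}{C}\Big),\qquad \theta_\infty\le C\delta^{0.51}.\tag{15}
$$

The first two bounds apply on the thermal side and the third on the localized side. They exclude a power law for $w_c$. They also exclude the BKT laws $\log(1/w_c)\sim\delta^{-1/2}$ and $\theta_\infty\sim\delta^{1/2}$, as well as the slower divergence quoted in Sec. VI of Ref. [1].

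The proof uses the scaled variables

$$
\tau=\log\Gamma,\qquad\alpha=\Gamma^2r,\qquad m_j=\Gamma^{1-j}\int x^ju\,dx.
$$

With a dot denoting $d/d\tau$, Eq. (6) gives

$$
\begin{aligned}
\dot m_0&=m_0+\alpha\big[m_0-1+O(m_0/\Gamma)\big],\\
\dot m_1&=\alpha\big[m_1+\tfrac12m_0-1+O(m_1/\Gamma)\big],\\
\dot m_2&=-m_2+\alpha\big[m_2+m_1+\tfrac13m_0-1+O(m_2/\Gamma)\big].
\end{aligned}\tag{16}
$$

This hierarchy does not close, because $\alpha$ is a boundary value. However, on a critical flow the $m_j$ stay bounded above and below, and this constrains them strongly. Appendix A proves that, up to terms that vanish as $\Gamma\to\infty$,

$$
\tfrac23\le m_1\le1,\qquad m_0\le0.79,\qquad \frac1\tau\int^\tau\alpha\,d\tau'\le\frac{16}{13},\tag{17}
$$

$$
m_1+\tfrac12m_0-1\le-\tfrac12(1-m_0)\log(1-m_0).\tag{18}
$$

Appendix B deduces from these bounds that

$$
\int x\,|\tilde u-u|\,dx\le C\delta\,\Gamma^{1.96},\tag{19}
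$$

for as long as the right side is below a fixed small number.

Since $1/1.96>0.51$, the two flows are still close at $\Gamma_\delta=\delta^{-0.51}/C$. There $1/C\le\tilde m_0\le0.9$, so $B_1\tilde V_1<1$ and $\Gamma_c\ge\Gamma_\delta$. Also $\Delta\le w\tilde V_1\le e^{-\Gamma_\delta}$.

Finally, take $\beta=1-z/\Gamma_\delta$. By Eq. (8),

$$
B_\beta\tilde V_\beta\ge f_\beta\tilde V_1=\tilde m_0\,\frac{e^z-1}{z}+o(1),
$$

which exceeds one for a large fixed $z$. Equation (12) gives $\theta_\infty\le z/\Gamma_\delta$. This proves Eq. (15).

### B. Self-similar solution

Critical flows live on the scale $x\sim\Gamma$, where the corrections in Eq. (6) are of relative order $1/\Gamma$. Dropping them gives an equation with no parameters:

$$
\partial_\Gamma u(x)=u(\Gamma,\Gamma)\int_{\max(\Gamma,\,x-\Gamma)}^xu(x')\,dx'.\tag{20}
$$

Among positive profiles with $U(\xi)=o(e^{-\xi})$, Eq. (20) has exactly one self-similar solution (Appendix C):

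$$
u=\frac a{\Gamma^2}\,U\Big(\frac x\Gamma\Big),\qquad U(1)=1,\qquad 1.082<a<1.085.\tag{21}
$$

On this solution $\theta(w)=2/\log(1/w)$, as on a BKT separatrix. The two differ in how perturbations grow.

The leading perturbation of $U$ is $\Gamma^y\Psi(\xi)$, with $\Psi>0$ and $1.40<y<1.46$, whereas BKT has $y=2$. For the nonlinear equation (20) started from $a(U+\delta\Psi)$ at $\Gamma=1$, Appendix C proves that

$$
\log\frac1{w_c}\asymp\delta^{-\psi},\qquad\psi=\frac1y,\qquad0.68<\psi<0.72.\tag{22}
$$

If the critical flows of Eq. (1) are attracted to Eq. (21), as one ordinarily assumes in a fixed-point analysis, then $\psi$ is the generic critical exponent. The bounds (15) do not use this assumption.

## V. Application to models

At weak hopping, the phase can be read from the bare Hamiltonian. The initial value of $m_1$ is the mean row sum $\sum_j|H_{ij}|\log(1/|H_{ij}|)$. For large $\Gamma_0$, and with $C$ depending only on $p$,

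$$
m_1<\frac23-\frac C{\Gamma_0}\ \Rightarrow\ \text{localized},\qquad m_1>1+\frac C{\Gamma_0}\ \Rightarrow\ \text{thermal}.\tag{23}
$$

In the first case, Eq. (16) and $m_0\le m_1$ show that $m_1$ never increases. Then $B_1V_1<1$ always, so the flow is not thermal, and Eq. (17) shows that it is not critical.

In the second case, $m_1$ never decreases. This is incompatible with Eq. (17). It is also incompatible with localization, where a bounded $V_\beta$ with $\beta<1$ forces $m_1\to0$.

*Random regular graphs.* Take $K$ neighbors, hopping narrowly distributed around $t$, and box disorder of width $W$. Then $m_1\simeq(4Kt/W)\log(W/4t)$. As $K\to\infty$, the SJA places the transition in the range

$$
4\le\frac{W_c}{tK\log K}\le6.\tag{24}
$$

The established value at the band center is $4$ [6,13]. The SJA thus reproduces the logarithmic enhancement with no adjustable parameter.

*Power-law distributions.* For $u_0=r_0e^{-\theta_0(x-\Gamma_0)}$, we have $m_1=r_0(1+\theta_0\Gamma_0)/\theta_0^2$. The phase boundary is therefore quadratic at small $\theta_0$.

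These flows start from $\theta(w_0)=\theta_0+2g>0$. If such a flow is thermal and $r_0<r_*$, then $r$ must later increase, by Eq. (10), so $\theta$ becomes negative. This change of sign is seen in the numerics of Ref. [1], but was absent from the functional solutions given there.

*Participation ratio.* Reference [1] uses $n_{\rm res}/N$ as a proxy for the participation ratio and predicts that it diverges at the transition. Equation (10) shows instead that it is finite at criticality, and that it approaches its limit as $1/\log(1/w)$. Both features match the behavior found for the inverse participation ratio on the Bethe lattice [14].

## VI. Discussion

The sparse SJA equation contains a localization transition with no phenomenological input. Its order parameter is the undecimated norm $\Delta$. The equation has the qualitative features of a BKT flow, including a line of fixed points and a logarithmic separatrix. Its singularity, however, is neither of the two considered in Ref. [1].

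This also sets a limit on the approximation. On tree-like graphs, the logarithm of the correlation volume diverges with exponent $1/2$ [15–17], and recent analyses support a BKT flow [14,18,19]. Equation (15) shows that the sparse SJA cannot reproduce that exponent. It must therefore come from effects that Eq. (1) omits.

One candidate is interference between different sequences of rotations that feed the same matrix element. In the identity

$$
\frac1{(E_a-E_b)(E-E_a)}+\frac1{(E_b-E_a)(E-E_b)}=\frac1{(E-E_a)(E-E_b)},
$$

the small denominator $E_a-E_b$ cancels. Equation (1) counts the two terms as separate large elements. We conjecture that restoring such cancellations changes $y$ to $2$.

Two questions about Eq. (1) itself remain open. One is the convergence of all critical flows to Eq. (21), including the absence of further relevant modes. The other is whether the family $\lambda u_0$ has exactly one critical amplitude. Equations (10) and (15) hold whatever the answers.

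## Appendix A: Bounds on critical flows

### 1. The scaled moments are bounded

For large $\Gamma$, the quantity $Y=\Gamma\int e^{2x/\Gamma}u\,dx$ is finite by Eq. (3). Differentiate it, use Eq. (8), and drop the negative boundary term. For any $\Lambda>0$,

$$
\begin{aligned}
\dot Y&\le(1+C\alpha)Y-2\Gamma\int\frac x\Gamma\,e^{2x/\Gamma}u\,dx\\
&\le(1+C\alpha-2\Lambda)Y+2\Lambda e^{2\Lambda}m_0.
\end{aligned}
$$

Here $m_0\le1+O(1/\Gamma)$, and Eq. (14) bounds the integral of $\alpha$ over any unit interval of $\tau$. Choosing $\Lambda$ large shows that $Y$ is bounded. Hence $m_0\le m_1\le m_2\le C$.

Since the flow is not localized, $V_{1-1/\Gamma}\ge1/\bar B_{1-1/\Gamma}\ge1/(\Gamma+C)$. The Cauchy–Schwarz inequality gives $V_{1-1/\Gamma}^2\le V_1Y/\Gamma$. Therefore $m_0=\Gamma V_1\ge1/C$.

Let $\sigma=\int\alpha\,d\tau=\int\Gamma\,dR$. From $dR\ge-dV_1$ we get $\sigma\ge\int V_1\,d\Gamma-C$, so $\sigma\to\infty$.

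### 2. Proof of Eqs. (17) and (18)

By Eq. (16), $dm_1/d\sigma\le\frac32m_1-1+o(1)$. If $m_1$ were below $2/3$ by a fixed amount at a late time, it would become negative. Hence $m_1\ge2/3-o(1)$.

Since $m_1$ is bounded, its equation can be integrated backwards from infinity:

$$
1-m_1(\sigma)=\frac12\int_0^\infty e^{-t}\,m_0(\sigma+t)\,dt+o(1).\tag{A1}
$$

In particular, $m_1\le1+o(1)$.

The equation for $m_0$ gives $d(1-m_0)\le[1-m_0+o(1)]\,d\sigma$. With $q=\max(1-m_0(\sigma),0)$, the integrand in Eq. (A1) is therefore at least $\max(e^{-t}-q-o(1),\,0)$. Its integral is at least $1-q+q\log q-o(1)$, which gives Eq. (18). Using $m_0\le m_1$ and $-q\log q\le1/e$,

$$
m_0\le\tfrac23\big(1+\tfrac1{2e}\big)+o(1)<0.79.
$$

Finally,

$$
\frac{d\log m_2}{d\tau}=-1+\alpha\Big[1-\frac{1-m_1-m_0/3}{m_2}+o(1)\Big].
$$

When the fraction is positive, $m_1^2\le m_0m_2$ bounds it by

$$
\frac{m_0(1-m_1-m_0/3)}{m_1^2}\le\frac{3(1-m_1)^2}{4m_1^2}\le\frac3{16}+o(1).
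$$

Since $\log m_2$ is bounded, $[13/16-o(1)]\,\sigma\le\tau+O(1)$. This completes Eq. (17).

## Appendix B: Growth of perturbations

A finite stretch of the flow changes only constants, so we may take $\Gamma_0\ge1$. Fix a small $\epsilon>0$. For $\Gamma$ beyond a large $\Gamma_1$, define

$$
b=\frac{m_0}{1-m_0},\qquad A=\tfrac12\log(1+b)+\epsilon,\qquad \varphi=A\Gamma+x,
$$

$$
v=|\tilde u-u|,\qquad D=\int\varphi\,v\,dx.
$$

By Eq. (17), $0<A<1$. Also $|\tilde m_j-m_j|\le D$ for $j=0,1$, and $D(\Gamma_1)\le C\delta$.

We work on the interval where $D\le\epsilon'$, with $\epsilon'$ small compared with $\epsilon$. There $\tilde m_1$ is bounded and $\tilde m_0\le0.9$. Equation (7) then gives $d\tilde R\le-C\,d\tilde V_1$, so $\tilde R$ is bounded. For small $\delta$, these bounds do not depend on $\Gamma_1$.

### 1. Regularity

Let $J=\int x\,|d\tilde u|$ be the weighted total variation, including the jump at $x=\Gamma$. Three terms contribute to $dJ/d\Gamma$.

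- The cosine part of Eq. (4) commutes with $\partial_x$ and has a nonnegative jump kernel. Its adjoint applied to $x$ is at most $C$, so it contributes at most $C\tilde rJ$.
- In the sine part, we put the derivative on $k$. This kernel has bounded variation and is supported in $\ell\le\Gamma+C$, so it contributes at most $C\tilde r\tilde m_1$.
- The motion of the cutoff displaces a jump of height $\tilde r$, and contributes at most $\tilde r$.

Thus $dJ\le C(1+J)\,d\tilde R$, and $J$ is bounded.

The cosine part of $\mathcal K\tilde u$ therefore has $\varphi$-weighted $L^1$ norm at most $C(J+\tilde m_1)\int_0^{\ell_0}\ell^{-1/2}d\ell=O(1)$. Adding the sine part,

$$
\int\varphi\,|\mathcal K\tilde u|\,dx\le\Gamma\big[A\tilde m_0+\tilde m_1+\tfrac12\tilde m_0\big]+O(1).\tag{B1}
$$

### 2. Growth rate

The difference of the two flows obeys

$$
\partial_\Gamma(\tilde u-u)=r\mathcal K(\tilde u-u)+(\tilde r-r)\mathcal K\tilde u.
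$$

The jump kernel is nonnegative, so $\partial_\Gamma v\le r\mathcal Kv+|\tilde r-r|\,|\mathcal K\tilde u|$. The moving boundary removes $(1+A)\Gamma|\tilde r-r|$ from $D$ per unit $\Gamma$. With Eqs. (6) and (B1),

$$
\begin{aligned}
\dot D\le{}&\alpha\big[1+O(1/\Gamma)\big]D+\Big(\dot A+A+\frac\alpha2\Big)\Gamma\int v\,dx\\
&+\Gamma^2|\tilde r-r|\Big[\tilde m_1+\tfrac12\tilde m_0-1-A(1-\tilde m_0)+O(1/\Gamma)\Big].
\end{aligned}
$$

By Eq. (18), the last bracket is at most $-\epsilon(1-m_0)+O(\epsilon')+o(1)$. It is negative and can be dropped.

Equation (16) gives

$$
\dot A=\tfrac12(b-\alpha)+O(\alpha/\Gamma).\tag{B2}
$$

Since $(1+A)\Gamma\int v\,dx\le D$, we obtain

$$
\frac{\dot D}D\le\alpha+G(b)+O(\alpha/\Gamma),\qquad G(b)=1-\frac{1-b/2}{1+A(b)}.
$$

The error is integrable, because $\int(\alpha/\Gamma)\,d\tau=\int dR<\infty$. Because $A$ is bounded, Eq. (B2) shows that $b$ and $\alpha$ have the same long-time average.

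The function $G$ is increasing on $[0,2]$, and it is concave for all $b\ge0$. Indeed, with $\zeta=1/(1+A)\le1$,

$$
-G''=\frac{\zeta^2}{2(1+b)}\Big[1+\frac{(1-b/2)(1+\zeta)}{1+b}\Big]>0.
$$

By Jensen's inequality and Eq. (17), the mean growth rate of $\log D$ is at most $16/13+G(16/13)+o(1)$. At $\epsilon=0$, this value is

$$
\frac{29}{13}-\frac{5/13}{1+\frac12\log(29/13)}=1.956\ldots
$$

For small $\epsilon$ it remains below $1.96$. Hence $D\le C\delta\,\Gamma^{1.96}$ until $D$ reaches $\epsilon'$, which proves Eq. (19).

## Appendix C: The self-similar solution

### 1. Existence and leading eigenvalue

Put $u=a\Gamma^{-2}\Phi(\xi,\tau)$ with $\xi=x/\Gamma$, and let $I\Phi(\xi)=\int_{\max(1,\xi-1)}^\xi\Phi$. Equation (20) becomes

$$
\dot\Phi=2\Phi+\xi\Phi'+a\,\Phi(1)\,I\Phi.\tag{C1}
$$

On continuous functions that are $o(e^{-\xi})$, with norm $\sup e^\xi|\varphi|$, define

$$
S_y\varphi(\xi)=\xi^{-2}\int_\xi^\infty(\xi/z)^y\,z\,I\varphi(z)\,dz.
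$$

A stationary profile satisfies $U=aS_0U$. A linear mode $e^{y\tau}\Psi$ satisfies $\Psi=aS_y[\Psi+\Psi(1)U]$.

For $y\ge0$, $S_y$ is positive. It is compact, since it gains a derivative and a factor $1/\xi$. It is irreducible, since $S_y\varphi(\xi)>0$ whenever $\varphi\ge0$ is nonzero somewhere beyond $\xi-1$.

We use the Krein–Rutman theorem in the following form [20]. The spectral radius of such an operator is a positive simple eigenvalue with a strictly positive eigenfunction. No other eigenvalue has a nonnegative eigenfunction, and the radius increases strictly with the operator.

Applied to $S_0$, this determines $a$ and $U$ uniquely. The radius of $\varphi\mapsto aS_y[\varphi+\varphi(1)U]$ exceeds one at $y=0$, and decreases continuously and strictly to zero. It therefore equals one at a unique $y>0$, with eigenfunction $\Psi>0$. Since $|S_{y'}\varphi|\le S_{{\rm Re}\,y'}|\varphi|$, no mode has ${\rm Re}\,y'>y$. We normalize $\Psi(1)=1$.

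### 2. Nonlinear departure

The right side of Eq. (20) is nondecreasing in $u\ge0$, so subsolutions and supersolutions bound the solution. Write $\Phi=U+\varphi$. Then $\dot\varphi=\mathcal L\varphi+a\varphi(1)I\varphi$, where $\mathcal L$ is the linearization and $\mathcal L\Psi=y\Psi$.

Let $\varepsilon=\delta e^{y\tau}$. The quadratic term is positive, so $\varepsilon\Psi$ is a subsolution.

For a supersolution, take

$$
\bar\varphi=(\varepsilon+C_2\varepsilon^2)\Psi+C_1\varepsilon^2e^{-\xi}.
$$

We have $\mathcal Le^{-\xi}\le(C-\xi)e^{-\xi}\le C_3\Psi$. For $\varepsilon$ below some $\varepsilon_0$, the quadratic term is at most $C_4\varepsilon^2e^{-\xi}$, with $C_4$ independent of $C_1$ and $C_2$. The choices $2yC_1=C_4$ and $yC_2=C_1C_3$ make $\bar\varphi$ a supersolution.

Integrating Eq. (C1) shows that $\Gamma V_1=a/(1+a)<1$ at the fixed point. The two bounds show that $\Gamma V_1$ reaches the thermal threshold $1$ at $\varepsilon\asymp1$. Thus $\Gamma_c\asymp\delta^{-1/y}$.

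### 3. Bounds on $a$ and $y$

Let $\rho_j$ be the moments of $\xi-1$ under the normalized profile $U$. Integrating the stationary equation against $(\xi-1)^j$ gives

$$
\rho_1=\frac1a-\frac12,\qquad (a-1)\rho_2=(2-a)\rho_1-\frac a3,
$$

$$
\rho_3=\frac{4-a}{8-4a}-\frac32\rho_2,\qquad (3-a)\rho_4=(6-a)\rho_2-1+\frac a5.
$$

Positivity of $\rho_1$ and $\rho_2$ requires $1<a<1.102$. In this range $\rho_2$ decreases and $\rho_3$ increases with $a$. Positivity of $\rho_3$ then requires $a>1.07$, so $\rho_1<0.435$.

- If $a\le1.082$, then $\rho_2>0.35$ and $\rho_3<0.27$. This violates $\rho_2^2\le\rho_1\rho_3$.
- If $a\ge1.085$, then $\rho_2<0.285$, $\rho_3>0.37$ and $\rho_4<0.33$. This violates $\rho_3^2\le\rho_2\rho_4$.

Hence $1.082<a<1.085$. It follows that $1.127<\rho_2+2\rho_1<1.2$ and $2\rho_3+3\rho_2<1.593$.

Let $t_j$ be the corresponding moments of $\Psi$, and put $\kappa=y-a$. The equation for $j=0$ gives $\int U/\int\Psi=1-\kappa$. The next three give

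$$
\begin{aligned}
\kappa&=\frac a{2(1+t_1)},\\
(1+\kappa)t_2&=\frac a3-(2-a)t_1+(1-\kappa)(\rho_2+2\rho_1),\\
(2+\kappa)t_3&=\frac a4+at_1-\frac32(2-a)t_2+(1-\kappa)(2\rho_3+3\rho_2).
\end{aligned}
$$

The inequality $t_2\ge t_1^2$ implies

$$
t_1^2+\frac{0.541\,t_1^2}{1+t_1}\le0.362-0.915\,t_1+1.2\Big(1-\frac{0.541}{1+t_1}\Big).
$$

The left side increases with $t_1$ and the right side decreases. At $t_1=0.7$ the left side exceeds $0.64$ and the right side is below $0.54$. Hence $t_1<0.7$.

If $t_1\le0.45$, the second equation gives

$$
t_2\ge\frac{0.875+0.569\,t_1-0.918\,t_1^2}{1.5425+t_1}>0.47.
$$

Since $\kappa>0.373$ in this case, the third equation gives $t_3<0.47$. This violates $t_2^2\le t_1t_3$.

Thus $0.45<t_1<0.7$, and $y=a\,[1+1/(2+2t_1)]$ lies between $1.40$ and $1.46$.
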